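\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, geometry, enumerate, caption}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On time-consistent social welfare functions satisfying restricted dominance and inequality aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a real-valued ranking of infinite utility streams be time consistent, sensitive to the present and averse to inequality?
We settle this question without any continuity assumption.
A monotone social welfare function satisfying separable future, restricted dominance and a minimal priority for the worse-off exists if and only if the set of one-period utilities contains no interval.
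In particular, on $[0,1]$ no monotone function satisfying stationarity and restricted dominance obeys the weak Pigou--Dalton principle.
The conjecture of Asheim, Banerjee and Mitra that stationarity contradicts anonymity, recently shown to be false, becomes true once a fixed gain to sufficiently many poor generations must outweigh a sufficiently small loss to one richer generation.
Finally, on intervals without a least element we describe all monotone stationary social welfare functions that obey the Pigou--Dalton principle.
Each is a tail criterion, refined on countably many of its indifference classes by undiscounted utilitarianism.

\noindent \emph{Keywords:} \texttt{Pigou--Dalton principle,}\; \texttt{Restricted dominance,}\; \texttt{Social welfare function,}\; \texttt{Stationarity.}

\noindent \emph{Journal of Economic Literature} Classification Numbers: \texttt{D63,}\; \texttt{D71,}\; \texttt{D90.}
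\end{abstract}

\newpage

\section{Introduction}\label{S1}

This paper is about the conflict between \emph{intergenerational equity} and the consistency of social plans over time.
A policy with consequences for the indefinite future has to be carried out by many successive planners.
If they are to agree with the original plan without keeping a record of the past, the ranking of what happens from a given date onward must be independent of what happened earlier.
This condition is called \emph{separable future}.
The \emph{stationarity} axiom of \citet{koopmans1960} adds that the ranking be the same at every date.
Discounted utilitarianism satisfies both conditions.
It also rejects a large gain to a poor generation whenever the gain is remote enough and comes at some cost to a rich present.

Equity can be imposed in two ways.
Procedural equity, expressed by the \emph{anonymity} axiom, says that the order in which generations appear is irrelevant.
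Consequentialist equity gives priority to those who are worse off.
Its standard expression is the \emph{Pigou--Dalton principle}, by which a transfer from a richer to a poorer generation does not reduce social welfare.
Both are satisfied by criteria, such as the limit inferior, that ignore every finite group of generations.
To exclude such criteria one asks for \emph{restricted dominance}: starting from a constant stream, a loss to the present generation is a social loss.

We ask whether a monotone real-valued criterion can combine separable future, restricted dominance and consequentialist equity.
It cannot, as soon as the set $Y$ of one-period utilities contains an interval.
The proof uses neither continuity nor anonymity, and it needs much less than the Pigou--Dalton principle.
We also determine how much sensitivity to the present can be retained, and which criteria remain when restricted dominance is given up.\footnote{\citet{pivato2024} survey the wider literature.}

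\subsection{Historical background and recent developments}

\citet{diamond1965} showed that no social welfare order on $[0,1]^{\N}$ is anonymous, strongly Paretian and continuous in the sup metric.
\citet{basu2003} replaced continuity by the existence of a numerical representation.
Their theorem located the conflict in the ethical axioms and representability, independently of any topology.
Consequentialist equity meets similar obstacles when it is combined with Pareto axioms or expressed as a strict preference; see \citet{alcantud2012}, \citet{alcantud2013} and \citet{dubey2026a}.

These obstacles disappear when sensitivity is reduced to restricted dominance and equity is expressed as a weak preference.
Two families of criteria take this route.
The sustainable recursive functions of \citet{asheim2012} are stationary, but their equity axiom, Hammond equity for the future, only compares the present with the future as a whole.
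The rank-discounted utilitarian functions of \citet{zuber2012} are anonymous and, with concave utility, satisfy the Pigou--Dalton principle.
They violate separable future and stationarity.

\citet{asheim2021} asked whether this loss of stationarity is unavoidable.
Their Proposition 2 shows that no monotone social welfare function $W$ on $[0,1]^{\N}$ satisfies stationarity, anonymity, restricted dominance and \emph{limited discontinuity}.
The last condition says that the discontinuities of $b\mapsto W(b,b,\ldots)$ are not dense.
In their Remark 1 they conjectured that it could be dropped.
\citet{dubey2026b} disproved the conjecture.
Their function counts the generations below each rational threshold and compares the counts lexicographically.

That counterexample concerns procedural equity only.
It lets an arbitrarily small loss to one rich generation, if the loss crosses the right threshold, override a fixed gain to any number of poor generations.
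It therefore leaves open whether stationarity, in the absence of continuity, contradicts equity in the consequentialist sense.
We have not seen this question stated as a formal conjecture, and we know of no earlier answer.
Table \ref{Tab1} shows the state of the problem.

\begin{table}[h!]
\caption{Monotone social welfare functions on $[0,1]^{\N}$ satisfying restricted dominance}\label{Tab1}
\centering
\begin{tabular}{l l l}
\hline\hline
Time axiom & Further axioms & Existence \\
\hline
None & Anonymity, Pigou--Dalton & Yes \citep{zuber2012}\\
Stationarity & Hammond equity for the future & Yes \citep{asheim2012}\\
Stationarity & Anonymity, limited discontinuity & No \citep{asheim2021}\\
Stationarity & Anonymity & Yes \citep{dubey2026b}\\
Stationarity & Anonymity, Pigou--Dalton & ?\\
Stationarity & Pigou--Dalton & ?\\
Separable future & Pigou--Dalton & ?\\
\hline\hline
\end{tabular}
\end{table}

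Theorem \ref{T1} gives a negative answer in all three remaining cases.
It assumes only \emph{minimal priority}: a given gain to a poorer generation outweighs some sufficiently small loss to a richer one, whatever their dates.
Under anonymity and stationarity it is even enough that the gain prevail when sufficiently many poorer generations receive it.
So the feature of the threshold function just described is shared by \emph{every} counterexample to the conjecture of \citet{asheim2021}.
Both impossibilities hold exactly when $Y$ contains an interval.
Theorem \ref{T2} measures the conflict on an interval: restricted dominance can hold at any prescribed countable set of utility levels, and at no uncountable set.

Our second contribution is a representation theorem.
Theorem \ref{T3} describes all monotone and stationary social welfare functions that satisfy the Pigou--Dalton principle on an interval without a least element.
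Such a function first ranks streams by a criterion that ignores finite changes.
On countably many indifference classes of that criterion it may break ties, and there it evaluates finite changes by an undiscounted sum of concave utilities, as in \citet{ramsey1928}.
Anonymity, additivity and continuity of the one-period utility are all conclusions of the theorem.

Several ingredients come from earlier work.
The contradiction obtained from uncountably many disjoint intervals is the one used by \citet{debreu1954} for lexicographic preferences and by \citet{basu2003} for infinite streams.
\citet{burai2021} derive continuity of symmetric bisymmetric means by showing that one jump would produce uncountably many, and our Lemma \ref{L8} rests on the same idea.
Passing from an anonymous separable order to an ordered group is a standard step \citep{krantz1971, pivato2014}.
The function in Lemma \ref{L1} is that of \citet{dubey2026b} with a different choice of thresholds.

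Section \ref{S2} introduces the notation and the axioms.
Section \ref{S3} presents the possibility and impossibility results, and Section \ref{S4} the representation theorem.
Section \ref{S5} closes with two open questions.
The proofs are in the Appendix.

\section{Preliminaries}\label{S2}

We write $\N=\{1,2,\ldots\}$.
An \emph{interval} is a convex subset of $\R$ with more than one point.
Finite sets count as countable.

\subsection{Social welfare orders}

Fix a non-empty set $Y\subset\R$ and put $X=Y^{\N}$.
The elements of $X$ are \emph{streams}, and $x\geq y$ means that $x_t\geq y_t$ for every date $t$.
A \emph{word} is a finite, possibly empty, sequence of elements of $Y$.
Concatenation is written with commas, so $(p,x)$ is the stream that starts with the word $p$ and continues with $x$.
The word consisting of $n$ copies of $a$ is $a^n$, and $\bar b$ is the constant stream $(b,b,\ldots)$.

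A \emph{social welfare order} is a complete and transitive relation $\succsim$ on $X$, with strict part $\succ$ and indifference $\sim$.
A \emph{social welfare function} is a map $W:X\to\R$.
It \emph{represents} the order given by $x\succsim y\iff W(x)\geq W(y)$, and it satisfies an axiom when that order does.

\subsection{Efficiency, consistency and equity axioms}

\begin{definition}
\emph{Monotonicity}: if $x\geq y$, then $x\succsim y$.
\end{definition}

\begin{definition}
\emph{Restricted dominance at $b\in Y$}: $(a,\bar b)\prec\bar b$ for all $a\in Y$ with $a<b$.
\emph{Restricted dominance} means that this holds at every $b\in Y$.
\end{definition}

\begin{definition}
\emph{Separable future}: for all $x,y\in X$ and all words $p,p'$ of equal length, $(p,x)\succsim(p,y)$ if and only if $(p',x)\succsim(p',y)$.
\end{definition}

\begin{definition}
\emph{Stationarity}: for all $x,y\in X$ and $c\in Y$, $x\succsim y$ if and only if $(c,x)\succsim(c,y)$.
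\end{definition}

\noindent Stationarity implies separable future.

\begin{definition}
\emph{Anonymity}: $x\sim y$ whenever $y$ results from $x$ by permuting finitely many coordinates.
\emph{Strong anonymity} requires this for all permutations of $\N$.
\end{definition}

\begin{definition}
\emph{Pigou--Dalton principle}: if $x$ and $y$ agree outside two dates $i,j$, and $x_i<y_i<y_j<x_j$ with $y_i-x_i=x_j-y_j$, then $y\succsim x$.
\end{definition}

\begin{definition}
\emph{Minimal priority}: for all $a<a'<c$ in $Y$ there is $\varepsilon>0$ with the following property.
If $x$ and $y$ agree outside two dates $i,j$, and
\[
x_i=a,\qquad y_i=a',\qquad c-\varepsilon<y_j<x_j<c+\varepsilon,
\]
then $y\succsim x$.
\end{definition}

\begin{definition}
\emph{Collective priority}: for all $a<a'<c$ in $Y$ there are $n\in\N$ and $\varepsilon>0$ with the following property.
If $x$ and $y$ agree outside $n+1$ distinct dates $i_1,\ldots,i_n,j$, and
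\[
x_{i_1}=\cdots=x_{i_n}=a,\qquad y_{i_1}=\cdots=y_{i_n}=a',\qquad c-\varepsilon<y_j<x_j<c+\varepsilon,
\]
then $y\succsim x$.\footnote{This axiom is in the spirit of the minimal aggregation condition of \citet{fleurbaey2010}, applied only when the gainers are worse off than the loser.}
\end{definition}

In the last two axioms $\varepsilon$ and $n$ may depend in any way on $a$, $a'$ and $c$.
They may not depend on the dates or on the unaffected generations.
Minimal priority is collective priority with $n=1$.

\begin{remark}\label{R1}
For a monotone order on an interval $Y$, the Pigou--Dalton principle implies minimal priority.
Take $\varepsilon<\min\{(a'-a)/2,\,c-a'\}$.
The loss $d=x_j-y_j$ satisfies $a<a+d<a'<y_j$, so we may transfer $d$ from $j$ to $i$ and then raise $i$ to $a'$.
With a smaller $\varepsilon$, the same argument works if a transfer is approved only when the poorer generation gains $L$ times what the richer one loses, however large the constant $L$.
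On any $Y$, minimal priority also follows from the equity axiom of \citet{hammond1976}, which requires $y\succsim x$ in every two-generation comparison with $x_i<y_i<y_j<x_j$.
\end{remark}

\section{Social welfare functions satisfying restricted dominance and priority for the worse-off}\label{S3}

\subsection{Two possibility results}

Suppose first that $Y$ contains no interval.
Then there is a sequence $q_1,q_2,\ldots$ in $\R\setminus Y$ which is dense in $\R$.
Define
\begin{equation}\label{E1}
N_k(x)=|\{t:x_t<q_k\}|\in\{0,1,\ldots,\infty\},\qquad
x\succsim y\iff (N_k(x))_{k\in\N}\leq_{\mathrm{lex}}(N_k(y))_{k\in\N},
\end{equation}
where $\leq_{\mathrm{lex}}$ compares two sequences at the first index where they differ.
This is the construction of \citet{dubey2026b}, who use the rational thresholds in $(0,1)$.
Placing the thresholds outside $Y$ secures minimal priority.

\begin{lemma}\label{L1}
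Suppose $Y$ contains no interval.
The order \eqref{E1} is representable and satisfies monotonicity, stationarity, strong anonymity, restricted dominance and minimal priority.
\end{lemma}

Suppose next that $Y$ is an interval, and let $Z=\{z_1,z_2,\ldots\}\subset Y$ be a countable set, listed without repetition.
Put $\ell(x)=\liminf_t x_t\in[-\infty,\infty]$ and
\begin{equation}\label{E2}
W_Z(x)=\arctan\ell(x)+\sum_{k:\,z_k<\ell(x)}2^{-k}
+\sum_{k:\,z_k=\ell(x)}2^{-k}\exp\Big(-\sum_{t=1}^\infty\max\{z_k-x_t,0\}\Big),
\end{equation}
with $\arctan(\pm\infty)=\pm\pi/2$ and $\exp(-\infty)=0$.

\begin{lemma}\label{L2}
The function $W_Z$ satisfies monotonicity, stationarity, strong anonymity, the Pigou--Dalton principle, and restricted dominance at every $b\in Z$.
\end{lemma}

\subsection{Two impossibility results}

The countability of $Z$ in Lemma \ref{L2} is necessary, even under much weaker axioms.

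\begin{lemma}\label{L3}
Let $Y$ be an interval.
A social welfare function satisfying monotonicity, separable future and minimal priority satisfies restricted dominance at only countably many $b\in Y$.
\end{lemma}

\begin{lemma}\label{L4}
Let $Y$ be an interval.
A social welfare function satisfying monotonicity, stationarity, anonymity and collective priority satisfies restricted dominance at only countably many $b\in Y$.
\end{lemma}

\begin{example}
Let $Y=[0,1]$.
Each of the following monotone criteria satisfies restricted dominance at every level, and each lacks one hypothesis of Lemma \ref{L3}.
\begin{enumerate}[(a)]
\item The function $\sum_t2^{-t}x_t$ is stationary. It violates minimal priority.
\item The function $\inf_tx_t$ satisfies the Pigou--Dalton principle. It violates separable future.
\item Rank streams first by $\ell(x)$ and then by $-\sum_t\max\{\ell(x)-x_t,0\}$.
This order is stationary and satisfies the Pigou--Dalton principle. It is not representable.\footnote{This order and \eqref{E2} are in the spirit of the strongly anonymous utilitarian criteria of \citet{asheim2022}.}
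\end{enumerate}
\end{example}

All our axioms survive when an order on $Y^{\N}$ is restricted to $I^{\N}$ for a subset $I$ of $Y$.
Since intervals are uncountable, Lemmas \ref{L1}, \ref{L3} and \ref{L4} give the main result.

\begin{theorem}\label{T1}
For a non-empty set $Y\subset\R$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some social welfare function on $Y^{\N}$ satisfies monotonicity, restricted dominance, separable future and minimal priority.
\item Some social welfare function on $Y^{\N}$ satisfies monotonicity, restricted dominance, stationarity, anonymity and collective priority.
\item $Y$ contains no interval.
\end{enumerate}
\end{theorem}

\noindent Likewise, Remark \ref{R1} and Lemmas \ref{L2}, \ref{L3} and \ref{L4} determine the levels at which the present can be protected.

\begin{theorem}\label{T2}
Let $Y$ be an interval, let $Z\subset Y$, and fix one of the following lists of axioms:
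\begin{enumerate}[(a)]
\item separable future and minimal priority;
\item stationarity, anonymity and collective priority;
\item stationarity, strong anonymity and the Pigou--Dalton principle.
\end{enumerate}
There is a monotone social welfare function satisfying that list and restricted dominance at every $b\in Z$ if and only if $Z$ is countable.
\end{theorem}

\section{Stationary social welfare functions satisfying the Pigou--Dalton principle}\label{S4}

We now drop restricted dominance and ask which criteria are left.
The Pigou--Dalton principle covers only transfers that preserve the rank of the two generations, so by itself it does not require equal treatment.
For a monotone and stationary social welfare function it does.

\begin{lemma}\label{L5}
Let $Y$ be an interval without a least element.
Every social welfare function satisfying monotonicity, stationarity and the Pigou--Dalton principle is anonymous.
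\end{lemma}

Call $T:X\to\R$ a \emph{tail criterion} if it is monotone and stationary, and $T(x)=T(y)$ whenever $x$ and $y$ differ at finitely many dates.
An example is $\arctan\ell(x)$.

\begin{definition}\label{D9}
An order $\succsim$ is \emph{tail-utilitarian} if
\[
x\succsim y\iff T(x)>T(y),\ \text{ or }\ T(x)=T(y)\text{ and }V(x)\geq V(y),
\]
where $T$ is a tail criterion and $V:X\to\R$ has the following properties.
\begin{enumerate}[(i)]
\item $V$ vanishes on all but countably many level sets of $T$.
\item If $T(x)=T(y)$, then $V(c,x)-V(c,y)=V(x)-V(y)$ for all $c\in Y$, and $x\geq y$ implies $V(x)\geq V(y)$.
\item For every value $\tau$ of $T$ there is a non-decreasing concave function $U_\tau:Y\to\R$ such that
\[
V(x)-V(y)=\sum_{t=1}^\infty\big(U_\tau(x_t)-U_\tau(y_t)\big)
\]
whenever $T(x)=\tau$ and $y$ differs from $x$ at finitely many dates.
\end{enumerate}
\end{definition}

\begin{example}\label{Ex2}
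Let $U:Y\to\R$ be non-decreasing and concave, and let $z\in Y$.
Rank streams by
\[
F(x)=\liminf_{n\to\infty}\sum_{t=1}^n\big(U(x_t)-U(z)\big)\in[-\infty,\infty].
\]
This version of Ramsey's criterion is tail-utilitarian.
Let $T$ be $-1$, $0$ or $1$ according as $F$ is $-\infty$, finite or $+\infty$.
Let $V=F$ where $F$ is finite, and $V=0$ elsewhere.
\end{example}

\begin{theorem}\label{T3}
Let $Y$ be an interval without a least element.
A social welfare order on $Y^{\N}$ is representable and satisfies monotonicity, stationarity and the Pigou--Dalton principle if and only if it is tail-utilitarian.
\end{theorem}

Under such an order a finite group of generations either has no influence at all or is treated according to undiscounted utilitarianism.
The second case is confined to countably many values of $T$.

\begin{remark}
Lemma \ref{L5}, and hence Theorem \ref{T3}, needs both the assumption on $Y$ and representability.
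On $Y=[0,1]$, the function $\sum_{t:\,x_t>0}2^{-t}$ satisfies the three axioms and is not anonymous.
(For this domain the theorem describes the ranking of strictly positive streams.)
On $Y=(0,1]$, take a strictly concave $U$ in Example \ref{Ex2}, and break ties between streams with the same finite value of $F$ by $\sum_t2^{-t}x_t$.
The resulting order also satisfies the three axioms and is not anonymous.
\end{remark}

\section{Concluding Remarks}\label{S5}

When utility varies over an interval, a planner who wants a monotone numerical criterion must give up separable future, restricted dominance or minimal priority for the worse-off.
Allowing discontinuities does not help.
In particular, the failure of separable future under rank-discounted utilitarianism is shared by every monotone social welfare function that satisfies restricted dominance and the Pigou--Dalton principle.

We leave two questions open.
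The first is whether Lemma \ref{L4} holds without anonymity.
The second is whether stationarity can be weakened to separable future in Lemma \ref{L5}.

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
Representability of the lexicographic order on counts is \citet[Lemma 1]{dubey2026b}; we include a short argument.
List the non-empty finite sequences in $\{0,1,\ldots,\infty\}$ as $\sigma_1,\sigma_2,\ldots$, and let $k_i$ be the length of $\sigma_i$.
Let $W(x)$ be the sum of $2^{-i}$ over all $i$ with $(N_1(x),\ldots,N_{k_i}(x))\leq_{\mathrm{lex}}\sigma_i$.
Indifferent streams have the same counts and so the same value.
Suppose $x\succ y$, with the first difference at index $k$.
Every $\sigma_i$ counted for $y$ is counted for $x$, while $(N_1(x),\ldots,N_k(x))$ is counted for $x$ only.
Hence $W(x)>W(y)$.

The counts are unchanged by permutations and do not increase when utilities rise.
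This gives strong anonymity and monotonicity.
Putting $c$ in front of a stream applies to each count either the identity or the map $n\mapsto n+1$.
Both are strictly increasing on $\{0,1,\ldots,\infty\}$, so the order is stationary.
If $a<q_k<b$, then $N_k(a,\bar b)=1>0=N_k(\bar b)$, and restricted dominance follows from monotonicity.

For minimal priority, let $a<a'<c$ in $Y$ and choose $k$ with $a<q_k<a'$.
As $c$ is not a threshold, there is $\varepsilon\in(0,c-a')$ such that $(c-\varepsilon,c+\varepsilon)$ contains none of $q_1,\ldots,q_k$.
Let $x$ and $y$ be as in the axiom.
Then $N_l(y)>N_l(x)$ is possible only if $q_l\in(c-\varepsilon,c+\varepsilon)$, which forces $l>k$ and $q_l>q_k$.
If $N_k(x)$ is finite, then $N_k(y)=N_k(x)-1$, and so $y\succ x$.
If $N_k(x)=\infty$, then $N_l(x)=\infty$ whenever $q_l>q_k$.
In that case no count increases, and $y\succsim x$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
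The exponential in \eqref{E2} lies in $[0,1]$, so $\ell(x)>\ell(y)$ implies $W_Z(x)>W_Z(y)$.
Streams with a common value of $\ell$ outside $Z$ are indifferent.
Streams with a common value $z\in Z$ are ranked by $-\sum_t\max\{z-x_t,0\}\in[-\infty,0]$.
Now $\ell$ is monotone and is unchanged by permutations, by finite changes, and by putting an entry in front.
The last sum is monotone and symmetric, its terms are concave in $x_t$, and putting $c$ in front adds to it a finite constant that depends only on $c$ and $z$.
This gives the first four axioms.
The sum equals $0$ at $\bar z$ and $a-z<0$ at $(a,\bar z)$ for $a<z$, which gives restricted dominance at $z$.
\end{proof}

Two simple facts are used throughout the remaining proofs.

\begin{lemma}\label{L6}
Let $\succsim$ be representable and satisfy separable future, and suppose $(c_0,v)\prec(c_0,v')$ for some $c_0\in Y$ and $v,v'\in X$.
If $C\subset Y$ and $(c,v')\precsim(c',v)$ for all $c<c'$ in $C$, then $C$ is countable.
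\end{lemma}

\begin{proof}
Let $W$ represent $\succsim$.
The open intervals $\big(W(c,v),W(c,v')\big)$, $c\in C$, are non-empty by separable future.
They are pairwise disjoint by hypothesis, and each contains a rational number.
\end{proof}

\begin{lemma}\label{L7}
Let $Y$ be an interval, and let $\succsim$ satisfy monotonicity and collective priority.
Given $a<a'<s\leq b$ in $Y$, there is $m\in\N$ such that $y\succsim x$ whenever $y$ results from $x$ by raising $m$ generations from $a$ to $a'$ and moving one other generation between two levels in $[s,b]$.
\end{lemma}

\begin{proof}
For each $c\in[s,b]$, collective priority supplies $n_c$ and $\varepsilon_c$ for the triple $(a,a',c)$.
Finitely many of the intervals $(c-\varepsilon_c,c+\varepsilon_c)$ cover $[s,b]$.
Let $n$ be the largest of the corresponding $n_c$.
By the Lebesgue number lemma, there is $k\in\N$ such that any two points of $[s,b]$ at distance at most $(b-s)/k$ lie in one of these intervals.
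Put $m=kn$.
A fall within $[s,b]$ splits into $k$ equal steps, and each step is compensated by raising at most $n$ of the $m$ generations.
Monotonicity takes care of the unused raises, and of the case in which there is no fall.
\end{proof}

We turn to Lemma \ref{L3}.
The argument has three parts.
Minimal priority and representability first force continuity in each coordinate after the first.
Continuity then shows that a run of generations at a level $z<b$ cannot be made harmless by postponing it for one period, provided we lengthen it.
From this we deduce that, from the third date on, $\bar z$ is no better than a stream which is constant at $b$ except for one loss.
Hence welfare along constant continuations jumps at every level where restricted dominance holds.

Until the end of the proof of Lemma \ref{L3}, $Y$ is an interval, and $\succsim$ is represented by $W$ and satisfies monotonicity, separable future and minimal priority.
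Define the rankings of continuations from dates $2$ and $3$ by
\[
x\succsim_2y\iff(c,x)\succsim(c,y),\qquad
x\succsim_3y\iff(c,x)\succsim_2(c,y).
\]
By separable future neither depends on $c\in Y$.
Both are monotone and representable, and both inherit minimal priority.

\begin{lemma}\label{L8}
Let $p,p'$ be words and let $u,v\in X$.
\begin{enumerate}[(i)]
\item Let $c$ be an interior point of $Y$.
If $(p,c,u)\prec_2v$, then $(p,c+\eta,u)\prec_2v$ for all sufficiently small $\eta>0$.
If $(p,c,u)\succ_2v$, then $(p,c-\eta,u)\succ_2v$ for all sufficiently small $\eta>0$.
\item If $\succsim$ satisfies restricted dominance at $b$, then $(p,a,p',\bar b)\prec(p,b,p',\bar b)$ for all $a<b$ in $Y$.
The same holds for $\prec_2$ and $\prec_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By monotonicity it is enough to find one suitable $\eta$.
If there is none in the first assertion, put $w=(p,c,u)$ and $w'=v$.
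If there is none in the second, put $w=v$ and $w'=(p,c,u)$.
In both cases
\[
(p,c-\eta,u)\precsim_2w\prec_2w'\precsim_2(p,c+\eta,u)\qquad\text{for all small }\eta>0.
\]
Let $a<a'<c$ in $Y$.
For $\eta$ small enough, minimal priority gives the middle comparison in
\[
(a,w')\precsim(a,p,c+\eta,u)\precsim(a',p,c-\eta,u)\precsim(a',w).
\]
The set $\{a\in Y:a<c\}$ is uncountable, so this contradicts Lemma \ref{L6}.

(ii) We first show that
\begin{equation}\label{E3}
(r,a,\bar b)\prec(r,\bar b)\qquad\text{for every word $r$ and every $a<b$ in $Y$.}
\end{equation}
For empty $r$ this is restricted dominance.
Otherwise, by separable future, we may assume $r=b^k$ with $k\geq1$.
Choose $a'\in(a,b)$.
Minimal priority for $(a,a',b)$ gives $b'\in(a',b)$ with
\[
(b^k,a,\bar b)\precsim(b',b^{k-1},a',\bar b)\precsim(b',\bar b)\prec\bar b,
\]
which proves \eqref{E3}.
With the same $a'$ and $b'$, minimal priority, \eqref{E3} and monotonicity give
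\[
(p,a,p',\bar b)\precsim(p,a',p',b',\bar b)\prec(p,a',p',\bar b)\precsim(p,b,p',\bar b).
\]
As $p$ is arbitrary, the statements for $\prec_2$ and $\prec_3$ follow.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3}}]
Let restricted dominance hold at $b$.
We claim that
\begin{equation}\label{E4}
\bar z\precsim_3(q,\bar b)\qquad\text{for all $z,q\in Y$ with $z<b$ and $\inf Y<q<b$.}
\end{equation}
Suppose instead that $(q,\bar b)\prec_3\bar z$.
Monotonicity forces $q<z$, so $[q,z]$ lies in the interior of $Y$.
For $n\in\N$ put $f_n=(z^n,\bar b)$.

\medskip
\noindent\emph{Step 1: for every $n$ there is $n'$ with $(b,f_{n'})\prec_2f_n$.}
Choose $s_0\in(z,b)$.
By Lemma \ref{L8}(ii), $(z,z^{n-1},s_0,\bar b)\prec_2f_n$.
By Lemma \ref{L8}(i), this remains true when the first entry is raised to some $s\in(z,s_0]$.
Lowering $s_0$ to $s$, we obtain
\[
(s,z^{n-1},s,\bar b)\prec_2f_n.
\]
Choose $z'\in(z,s)$, and let $m$ be given by Lemma \ref{L7} for $\succsim_2$ and $z<z'<s\leq b$.
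Two applications of that lemma give the second comparison below, and monotonicity gives the first and third:
\[
(b,f_{n+2m})\precsim_2(b,z^{n-1},b,z^{2m},\bar b)\precsim_2(s,z^{n-1},s,(z')^{2m},\bar b)\precsim_2(s,z^{n-1},s,\bar b)\prec_2f_n.
\]

\medskip
\noindent\emph{Step 2: a cycle.}
Let
\[
S=\{s\in Y:(s,\bar b)\succsim_3f_n\text{ for some }n\in\N\}.
\]
By monotonicity, $S$ is closed upward in $Y$.
It contains $z$, because $(z,\bar b)=f_1$.
It does not contain $q$, because $(q,\bar b)\prec_3\bar z\precsim_3f_n$ for all $n$.
Hence $c=\inf S$ belongs to $[q,z]$ and is an interior point of $Y$.

By Lemma \ref{L8}(ii), $(z,c,\bar b)\prec_2(b,c,\bar b)$.
Applying Lemma \ref{L8}(i) first to the left side and then to the right side, we find $\eta,\eta'>0$ with
\begin{equation}\label{E5}
(z,c+\eta,\bar b)\prec_2(b,c-\eta',\bar b).
\end{equation}
Since $c+\eta\in S$, there is $n$ with $f_{n+1}=(z,f_n)\precsim_2(z,c+\eta,\bar b)$.
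By Step 1, there is $n'$ with $(b,f_{n'})\prec_2f_{n+1}$.
Since $c-\eta'\notin S$, we have $(b,c-\eta',\bar b)\prec_2(b,f_{n'})$.
Together these give
\[
(b,c-\eta',\bar b)\prec_2(b,f_{n'})\prec_2f_{n+1}\precsim_2(z,c+\eta,\bar b),
\]
which contradicts \eqref{E5}.
This proves \eqref{E4}.

\medskip
\noindent\emph{Step 3: counting.}
Let $W_3$ represent $\succsim_3$.
For each $b>\inf Y$ at which restricted dominance holds, choose $q_b\in(\inf Y,b)$ and put $I_b=\big(W_3(q_b,\bar b),W_3(\bar b)\big)$.
This open interval is non-empty by Lemma \ref{L8}(ii).
If $z<b$ are two such levels, then \eqref{E4} shows that $I_z$ lies to the left of $I_b$.
So there are only countably many such levels.
\end{proof}

The proofs of Lemma \ref{L4} and Theorem \ref{T3} share an algebraic construction.
For this construction and for Lemma \ref{L9}, let $Y$ be an interval without a least element.
Let $\succsim$ be representable and satisfy monotonicity, stationarity, anonymity and collective priority.

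Consider the free abelian group with one generator $[c]$ for each $c\in Y$, and write $[p]=\sum_t[p_t]$ for a word $p$.
Let $G$ be the subgroup of elements whose coefficients sum to zero.
These are exactly the differences $[p]-[q]$ with $p$ and $q$ of equal length.
We write a pair $(g,x)\in G\times X$ as $g+x$, identify $0+x$ with $x$, and extend the order by
\begin{equation}\label{E6}
g+x\succsim h+y\iff(p,x)\succsim(q,y),\qquad\text{where }g-h=[p]-[q].
\end{equation}
This is well defined.
Indeed, if $[p]-[q]=[p']-[q']$, then the word $(q',p)$ is a rearrangement of $(q,p')$, so stationarity and anonymity give
\[
(p,x)\succsim(q,y)\iff(q',p,x)\succsim(q',q,y)\iff(q,p',x)\succsim(q,q',y)\iff(p',x)\succsim(q',y).
\]
The extended relation is complete.
It is transitive because $(p,x)\succsim(q,y)$ and $(p',y)\succsim(q',w)$ imply
\[
(p',p,x)\succsim(p',q,y)\sim(q,p',y)\succsim(q,q',w).
\]
The following properties are immediate from \eqref{E6}, stationarity and anonymity.
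\begin{itemize}
\item[(G1)] A comparison is unchanged if the same element of $G$ is added to both sides, or if the same $c\in Y$ is put in front of both streams.
\item[(G2)] If $x$ and $y$ differ at finitely many dates, then $x\sim g+y$, where $g=\sum_t([x_t]-[y_t])$.
\end{itemize}
For $u\in X$, write $g\geq_uh$ if $g+u\succsim h+u$.
This relation on $G$ is complete, transitive and translation invariant.
In particular, for $n\in\N$, $ng\geq_unh$ if and only if $g\geq_uh$.

\begin{lemma}\label{L9}
Each relation $\geq_u$ is Archimedean: if $h>_u0$ and $g\in G$, then $nh>_ug$ for some $n\in\N$.
\end{lemma}

\begin{proof}
Suppose $g\geq_unh$ for all $n$.
Write $g=[p]-[q]$, where $p$ and $q$ have length $k\geq1$, and let $s$ and $b$ be the smallest and largest of their entries.
The set $C=\{c\in Y:c<s\}$ is uncountable.
Given $c<c'$ in $C$, take $m$ from Lemma \ref{L7} for $c<c'<s\leq b$.
Applying that lemma $k$ times gives $((c')^{km},q,u)\succsim(c^{km},p,u)$.
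Therefore
\[
km\,([c']-[c])\geq_ug\geq_ukm\,h,
\]
and so $[c']-[c]\geq_uh$.
Write $h=[r']-[r]$, and put $v=(r,u)$ and $v'=(r',u)$.
Then $v\prec v'$, while $(c,v')\precsim(c',v)$ for all $c<c'$ in $C$.
By stationarity, this contradicts Lemma \ref{L6}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L4}}]
Removing the least element of $Y$, if there is one, preserves the axioms and discards only one level.
So we may use Lemma \ref{L9}.
Let restricted dominance hold at $b$, let $z,q<b$ in $Y$, and put $u=\bar b$.
Then $[b]-[z]>_u0$, so $n([b]-[z])>_u[b]-[q]$ for some $n$.
By monotonicity and (G2),
\[
\bar z\precsim(z^n,\bar b)\sim n([z]-[b])+u\prec([q]-[b])+u\sim(q,\bar b).
\]
Choose $q_b<b$ in $Y$ for each level $b$ at which restricted dominance holds, and let $W$ be the given function.
The open intervals $\big(W(q_b,\bar b),W(\bar b)\big)$ are non-empty and, by the last display, pairwise disjoint.
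So there are only countably many of them.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L5}}]
Let $x_i=a<b=x_j$, and let $\tilde x$ result from $x$ by interchanging these two entries.
The idea is to place auxiliary generations in front of $x$.
They pass utility from $j$ to $i$ by rank-preserving transfers and end where they began, so stationarity lets us remove them.

Fix $n\in\N$ and put $\eta=(b-a)/(n+4)$.
Let $p$ be the word with entries $p_k=a+(k+1)\eta$ for $k=1,\ldots,n$.
Starting from $(p,x)$, make two rounds of transfers of size $\eta$.
\begin{enumerate}[(1)]
\item Generation $n+j$ gives to generations $n,n-1,\ldots,1$, in that order.
When it gives to $k$, it falls from $p_k+3\eta$ to $p_k+2\eta$, and $k$ rises from $p_k$ to $p_k+\eta$.
\item Generations $1,2,\ldots,n$, in that order, give to generation $n+i$.
When $k$ gives, it falls from $p_k+\eta$ to $p_k$, and the recipient rises from $p_k-2\eta$ to $p_k-\eta$.
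\end{enumerate}
All these levels lie in $[a,b]$, and the Pigou--Dalton principle applies to each transfer.
The result is $(p,x')$, where $x'_i=b-4\eta$, $x'_j=a+4\eta$, and $x'$ agrees with $x$ elsewhere.
By stationarity, $x\precsim x'$.

Now let $c<c'<a$ in $Y$, and take $n$ so large that $4\eta\leq c'-c$.
Let $x''$ result from $x'$ by lowering its $j$th entry to $a$.
Stationarity, one more transfer, and monotonicity give
\[
(c,x)\precsim(c,x')\precsim(c+4\eta,x'')\precsim(c',\tilde x).
\]
Since $\{c\in Y:c<a\}$ is uncountable, Lemma \ref{L6} rules out $\tilde x\prec x$.
Interchanging the roles of $i$ and $j$ rules out $x\prec\tilde x$.
Every finite permutation is a product of transpositions, so the order is anonymous.
\end{proof}

In the last proof we use H\"older's theorem \citep[see][Section 2.2]{krantz1971} in the following form.
If a complete, transitive and translation invariant relation $\geq$ on an abelian group $G$ is Archimedean, then there is a homomorphism $\lambda:G\to\R$ such that $g\geq h$ if and only if $\lambda(g)\geq\lambda(h)$.\footnote{Apply the usual statement to the quotient of $G$ by the subgroup of elements equivalent to $0$.}

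\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Suppose $\succsim$ is tail-utilitarian.
Monotonicity and stationarity follow from the same properties of $T$ and from (ii) of Definition \ref{D9}.
The Pigou--Dalton principle follows from (iii) and concavity.
List without repetition the values $\tau_1,\tau_2,\ldots$ of $T$ on whose level sets $V$ does not vanish identically.
If $\psi:\R\to(0,1)$ is strictly increasing, then $\succsim$ is represented by
\[
T(x)+\sum_{k:\,\tau_k<T(x)}2^{-k}+\sum_{k:\,\tau_k=T(x)}2^{-k}\psi(V(x)).
\]

Conversely, let $W$ represent an order $\succsim$ that satisfies the three axioms.
The order is anonymous by Lemma \ref{L5} and satisfies collective priority by Remark \ref{R1}.
So \eqref{E6} and Lemma \ref{L9} are available.

\medskip
\noindent\emph{Step 1: the tail criterion.}
Write $x\approx y$ if $g+y\precsim x\precsim h+y$ for some $g,h\in G$.
By (G1) this is an equivalence relation, and $x\approx y$ if and only if $(c,x)\approx(c,y)$.
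Call its classes \emph{cells}.
By (G2), each cell is closed under finite changes.
If $x\precsim w\precsim y$ and $x\approx y$, then $x\precsim w\precsim h+x$ for some $h$, so $w\approx x$.
Hence, of two distinct cells, one lies entirely and strictly above the other.

Choose a stream $u_K$ in each cell $K$, and put $T(x)=W(u_K)$ for $x\in K$.
The level sets of $T$ are the cells, and $T(x)\geq T(y)$ holds exactly when $x\succsim y$ or $x\approx y$.
It follows that $T$ is a tail criterion and that $T(x)>T(y)$ implies $x\succ y$.

\medskip
\noindent\emph{Step 2: the one-period utility.}
By Lemma \ref{L9} and H\"older's theorem, each relation $\geq_{u_K}$ is represented by a homomorphism $\lambda_K:G\to\R$.
We choose the same homomorphism for any two cells that give the same relation.
Fix $K$, and write $u=u_K$ and $\lambda=\lambda_K$.
Fix $c_0\in Y$ and put $U(c)=\lambda([c]-[c_0])$, so that
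\[
\lambda([p]-[q])=\sum_tU(p_t)-\sum_tU(q_t)
\]
for words of equal length.
By monotonicity, $U$ is non-decreasing.
If $\delta>0$ and $a,a+4\delta\in Y$, the Pigou--Dalton principle gives
\begin{align*}
U(a+\delta)-U(a)&\geq U(a+3\delta)-U(a+2\delta),\\
U(a+2\delta)-U(a+\delta)&\geq U(a+4\delta)-U(a+3\delta).
\end{align*}
Adding these inequalities shows that $U$ is midpoint concave.
Being monotone, it is concave.

If $\lambda\neq0$, then $U(a)<U(b)$ for some $a<b$.
By concavity, $U$ is then strictly increasing and continuous on the open interval $C=\{c\in Y:c<a\}$.
So the subgroup $\lambda(G)$ of $\R$ contains an interval and equals $\R$.

\medskip
\noindent\emph{Step 3: the function $V$.}
For $x\in K$ put
\[
V(x)=\sup\{\lambda(g):g\in G,\ g+u\precsim x\}.
\]
This is finite because $x\approx u$.
We claim that, for $x,y\in K$ and $g\in G$,
\begin{equation}\label{E7}
x\succsim g+y\iff V(x)\geq\lambda(g)+V(y).
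\end{equation}
If $\lambda=0$, then $g+u\sim u$ for all $g$.
Hence $g+y\sim u$ for all $g\in G$ and $y\in K$, while $V=0$ on $K$, and \eqref{E7} holds.

Let $\lambda\neq0$.
By the definition of $V$, $\lambda(h)<V(x)$ implies $h+u\prec x$, and $\lambda(h)>V(x)$ implies $x\prec h+u$.
Suppose $V(x)>\lambda(g)+V(y)$.
As $\lambda(G)=\R$, there is $h$ with $V(y)<\lambda(h)<V(x)-\lambda(g)$, and then
\[
g+y\prec(g+h)+u\prec x.
\]
Exchanging $x$ with $y$ and $g$ with $-g$ shows that $V(x)<\lambda(g)+V(y)$ implies $x\prec g+y$.

It remains to treat the case $V(x)=\lambda(g)+V(y)$.
Write $g=[p]-[q]$.
For $c<c'$ in $C$, the element $e=[c']-[c]$ has $\lambda(e)>0$.
The two strict cases give $(g-e)+y\prec x\prec(g+e)+y$, that is,
\[
(c,p,y)\prec(c',q,x)\qquad\text{and}\qquad(c,q,x)\prec(c',p,y).
\]
Since $C$ is uncountable, Lemma \ref{L6} excludes both $(q,x)\prec(p,y)$ and $(p,y)\prec(q,x)$.
Thus $x\sim g+y$, and \eqref{E7} is proved.

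\medskip
\noindent\emph{Step 4: verification of Definition \ref{D9}.}
Taking $g=0$ in \eqref{E7} shows that $V$ represents $\succsim$ on each cell.
With Step 1 this gives the lexicographic form, and it also gives the monotonicity of $V$ required in (ii).
By Step 3, $x\sim g+y$ implies $V(x)=\lambda(g)+V(y)$.
Together with (G2), this gives (iii).

If $\lambda_K\neq0$, then giving the first generation of $u_K$ two different levels in $C$ produces two strictly ranked streams in $K$.
Their $W$-values bound a non-empty open interval, and different cells give disjoint intervals.
So $\lambda_K=0$, and hence $V=0$ on $K$, for all but countably many cells.
This is (i).

Finally, fix $c\in Y$, and let $K'$ be the cell containing the streams $(c,x)$ with $x\in K$.
By (G1), the relations $\geq_{u_K}$ and $\geq_{(c,u_K)}$ coincide.
By \eqref{E7} for $K'$, the latter coincides with $\geq_{u_{K'}}$.
Hence $\lambda_{K'}=\lambda_K=\lambda$.
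If $\lambda=0$, then $V$ vanishes on both cells.
Otherwise, (G1) and \eqref{E7} show that, for $x,y\in K$ and every $g\in G$,
\[
V(x)-V(y)\geq\lambda(g)\iff V(c,x)-V(c,y)\geq\lambda(g).
\]
Since $\lambda(G)=\R$, the two differences are equal.
This completes (ii) and the proof.
\end{proof}

\end{document}
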